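# Global convergence of power grids with market dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flux-decay model of a power network coupled with primal-dual dynamic pricing. Stegink, De Persis and van der Schaft proved that this system converges to the social optimum from a neighborhood of a nondegenerate energy minimum. We show that the neighborhood can be replaced by the whole state space if an arbitrarily weak random dither is added to the prices. The dither is distributed, uses only frequency measurements, and leaves the equilibria and their linearizations unchanged. Almost sure convergence holds on every connected network and for all controller gains, provided that the energy has a strict local minimum at the optimal dispatch. For regular data this hypothesis is also necessary. Without dither the global statement is false: a ten-bus network loses synchronism from an open set of initial states, for all gains and at arbitrarily light load. Finally, we prove that the original controller does converge globally on radial networks below an explicit load, and on generic meshed networks at light load.

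## I. Introduction

Real-time prices can serve as a feedback signal that restores the frequency of a power grid and steers supply and demand to the social optimum. The market and the generators then form one dynamical system, and their stability must be studied together.

Stegink, De Persis and van der Schaft [1] did this for third-order generators and a primal-dual market. Their main result [1, Theorem 1] holds on any connected network and for any gains. It states that trajectories starting sufficiently close to an equilibrium with positive definite energy Hessian converge to an optimal equilibrium. They leave the region of attraction as an open problem.

A fault can move the state far from equilibrium. The natural question is therefore the following. *If the optimal dispatch can be carried by a stable operating point, does every trajectory converge to an optimal equilibrium?* We show that the answer is no for the controller of [1], and yes, with probability one, after an arbitrarily weak modification.

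### A. Literature review

The passivity of the flux-decay model used in [1] comes from [2]. The analysis has been extended to higher-order machines [3] and to network-preserving models [4], and exponential rates are known for distributed averaging control [5]. These results are local in the angles. Decentralized integral control of the swing equations converges globally, but in general not to the optimal dispatch [6]. Recent work adds learned feedback to primal-dual control [7], or gives large-signal bounds for inverter networks with linearized active power flows [8].

Global results with nonlinear flows restrict the load or the topology. Convergence of all solutions of the swing equations at small injections goes back to [9]. Sufficient conditions for almost global synchronization of radial droop-controlled microgrids are given in [10]. We know of no global result for the closed loop of [1].

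Several of our tools are classical:

- Making an energy function periodic is the Bakaev–Guzh technique [11]; see also the Lyapunov 1-forms of [12].
- Cross terms in the Lyapunov function and the use of the Łojasiewicz inequality follow [5], [13]. Stochastic versions of the latter appear in [14].
- Stabilization by noise is treated in [15], [16]. We combine a recurrence argument [17] with a support argument [18], using the pathwise reduction of [19].
- Our counterexample adapts Sclosa's construction of tori of stable equilibria in unloaded Kuramoto networks [20].

### B. Main contributions

*1) Global convergence.* With a dither of any positive strength, the closed loop converges almost surely to the optimal equilibria from every initial state (Theorem 1). There is no condition on the topology, gains or damping, and no smallness condition on the load. The Hessian and angle conditions of [1] are weakened to the existence of a strict local energy minimum.

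*2) Necessity of the hypothesis.* For regular data, global convergence holds if and only if such a minimum exists. From almost every initial state the limit is then a stable equilibrium (Theorem 2).

*3) Loss of synchronism without dither.* The global version of [1, Theorem 1] is false, and no tuning of the gains repairs it (Theorem 3).

*4) Light loading.* The unmodified controller converges from every initial state under load conditions that do not involve the gains (Theorem 4).

Section II fixes the model. Section III treats the dithered controller and Section IV the original one. Section V lists what remains open.

## II. Preliminaries

### A. Notation

We write $\mathbb 1$ for the all-ones vector, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced norm. Angles lie on the torus $\mathbb T=\mathbb R^n/(2\pi\mathbb Z^n+\mathbb R\mathbb 1)$, whose tangent space is $\mathbb 1^\perp$. A function is *proper* if its sublevel sets are compact. The letter $c$ denotes positive constants that may change from line to line.

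We use three standard facts.

- **(F1)** If $f$ is real analytic near a critical point $q_0$, then $|f(q)-f(q_0)|^\theta\le c|\nabla f(q)|$ near $q_0$ for some $\theta\in[\frac12,1)$ [21].
- **(F2)** A continuous local martingale $m$ is a Brownian motion run at the clock $\langle m\rangle$. Hence $m$ converges if $\langle m\rangle_\infty<\infty$, and $m=o(\langle m\rangle)$ otherwise. Brownian paths are $\frac25$-Hölder on bounded intervals [22].
- **(F3)** Every uniform neighborhood of a continuous path on $[0,T]$ starting at zero has positive Wiener measure [22].

### B. Power network model

The grid is a connected graph with $n\ge2$ buses, incidence matrix $D$ and line weights $B_{ij}>0$. Put $B_{ii}=\sum_{j\neq i}B_{ij}$. Bus $i$ has angle $\delta_i$, frequency deviation $\omega_i$, internal voltage $E_i$, constant excitation $E_{fi}$ and reactance difference $X_i=X_{di}-X_{di}'>0$. With $\eta=D^T\delta$, the magnetic energy is

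$$
W(\delta,E)=\sum_i\frac{(E_i-E_{fi})^2}{2X_i}+\frac12\sum_{k=(i,j)}B_{ij}\left(E_i^2+E_j^2-2E_iE_j\cos\eta_k\right).
$$

In the port-Hamiltonian form of [1], the flux-decay model is

$$
\dot\delta=\omega,\qquad M\dot\omega=-\nabla_\delta W-A\omega+P_g-P_d,\qquad \dot E=-R\nabla_EW, \tag{1}
$$

where $M,A,R$ are positive diagonal matrices.

The function $W$ is quadratic in $E$, with Hessian at least $\operatorname{diag}(X_i^{-1})$. Its minimizer $E^*(\delta)$ and its minimum value $W^*(\delta)$ are therefore real analytic on $\mathbb T$. The voltage equation reads

$$
X_iR_i^{-1}\dot E_i=E_{fi}-(1+X_iB_{ii})E_i+X_i\sum_{j\ne i}B_{ij}E_j\cos(\delta_i-\delta_j). \tag{2}
$$

Considering the largest $|E_i|$ shows that, for any angle trajectory,

$$
|E(t)|_\infty\le\max\{|E(0)|_\infty,|E_f|_\infty\},\qquad \limsup_{t\to\infty}|E(t)|_\infty\le|E_f|_\infty. \tag{3}
$$

### C. Social welfare problem

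The market minimizes $C(P_g)-U(P_d)$ subject to $\mathbb 1^TP_g=\mathbb 1^TP_d$. The following assumption is in force throughout.

**Assumption 1.** The functions $C$ and $-U$ are strictly convex with locally Lipschitz gradients, and the problem has a solution $(\bar P_g,\bar P_d)$.

Thus $\nabla C(\bar P_g)=\nabla U(\bar P_d)=\bar\lambda\in\mathbb R\mathbb 1$. Let $\bar P=\bar P_g-\bar P_d\in\mathbb 1^\perp$ be the optimal injection. The angles that carry it form the compact set

$$
\Theta=\{\delta\in\mathbb T:\nabla W^*(\delta)=\bar P\}.
$$

We call $\bar P$ *regular* if $\nabla^2W^*$ is nonsingular on $\mathbb 1^\perp$ at every point of $\Theta$. In that case $\Theta$ is finite. By Sard's theorem, almost every $\bar P\in\mathbb 1^\perp$ is regular.

**Assumption 2.** The function $W^*(\delta)-\bar P^T\delta$ has a strict local minimum, modulo $\mathbb R\mathbb 1$, at some $\bar\delta$.

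The Hessian condition in [1, Assumption 2], imposed at a closed-loop equilibrium, implies Assumption 2.

## III. Dithered primal-dual gradient controller

### A. Closed-loop system

Let $D_c$ be the incidence matrix of a connected communication graph, and let $\mathcal N_i$ consist of $i$ and its neighbors in that graph. For symmetric positive definite gains $\tau_g,\tau_d,\tau_v,\tau_\lambda$, consider

$$
\begin{aligned}
\tau_g\dot P_g&=-\nabla C(P_g)+\lambda-\omega+u_g, & \tau_v\dot v&=-D_c^T\lambda,\\
\tau_d\dot P_d&=\nabla U(P_d)-\lambda+\omega+u_d, & \tau_\lambda\dot\lambda&=D_cv-P_g+P_d.
\end{aligned} \tag{4}
$$

The controller of [1] has $u_g=u_d=0$. We take instead

$$
\operatorname{col}(u_g,u_d)\,dt=\sigma\,d\Xi\,s(\omega),\qquad s(\omega)=\operatorname{col}\Big(\frac{\omega_i^2}{1+\omega_i^2}\Big), \tag{5}
$$

with $\sigma\ge0$. Here $\Xi$ is a $2n\times n$ matrix. Its entries $(i,j)$ and $(n+i,j)$ with $j\in\mathcal N_i$ are independent standard Brownian motions, and its other entries are zero. Each bus thus needs only its own frequency and those of its neighbors. The amplitude is bounded and vanishes to second order at $\omega=0$.

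Introduce

$$
p=\operatorname{col}(P_g-\bar P_g,\,P_d-\bar P_d),\qquad \ell=\lambda-\bar\lambda,\qquad w=D_cv-\bar P\in\mathbb 1^\perp,
$$

$$
\varphi(p)=\operatorname{col}\big(\nabla C(P_g)-\bar\lambda,\ \bar\lambda-\nabla U(P_d)\big),\qquad g=\nabla_\delta W-\bar P,\qquad h=\nabla_EW.
$$

Set also $N=[\,I\ \ {-I}\,]$, $\tau=\operatorname{diag}(\tau_g,\tau_d)$ and $L=D_c\tau_v^{-1}D_c^T$. The closed loop becomes

$$
\dot\delta=\omega,\qquad M\dot\omega=-g-A\omega+Np,\qquad \dot E=-Rh, \tag{6}
$$

$$
\tau\,dp=\big(-\varphi(p)+N^T(\ell-\omega)\big)dt+\sigma\,d\Xi\,s(\omega), \tag{7}
$$

$$
\tau_\lambda\dot\ell=w-Np,\qquad \dot w=-L\ell. \tag{8}
$$

The state is $x=(\delta,\omega,E,y)$, with $\delta\in\mathbb T$ and $y=(p,\ell,w)$. The variable $v$ is recovered from $v-v(0)=\tau_v^{-1}D_c^TL^\dagger(w-w(0))$. Convergence of $x$ to a point therefore implies convergence of $v$, and also of $\eta$ as a real vector. The equilibria form the set

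$$
\mathcal Z=\{x:\ \delta\in\Theta,\ \omega=0,\ E=E^*(\delta),\ y=0\}.
$$

Each of them has nominal frequency and optimal dispatch.

Since $\omega$ is continuously differentiable, the variable $\hat p=p-\sigma\tau^{-1}\Xi s(\omega)$ satisfies

$$
\tau\dot{\hat p}=-\varphi(p)+N^T(\ell-\omega)-\sigma\,\Xi\,\nabla s(\omega)\,\dot\omega, \tag{9}
$$

with $\dot\omega$ given by (6). The closed loop is thus an ordinary differential equation for each continuous path $\Xi$. A solution on $[0,T]$ depends continuously on the initial state and on $\Xi$ in the uniform norm.

### B. Energy functions

Define the proper energy and the dissipation by

$$
H=\tfrac12\omega^TM\omega+W+H_c(y),\qquad H_c(y)=\tfrac12\big(p^T\tau p+\ell^T\tau_\lambda\ell+w^TL^\dagger w\big),
$$

$$
\mathcal D=\omega^TA\omega+h^TRh+p^T\varphi(p).
$$

If $\mathcal L$ is the generator of (6)–(8), Itô's formula gives

$$
\mathcal LH=-\mathcal D+\bar P^T\omega+\iota(\omega),\qquad 0\le\iota(\omega)\le c\,\sigma^2\min\{1,|\omega|^4\}. \tag{10}
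$$

The right-hand side is bounded above, so solutions exist for all time [15].

The local analysis in [1] cancels $\bar P^T\omega$ by subtracting $\bar P^T\delta$ from $H$, but this is not a function on $\mathbb T$. The next result makes the cancellation near all equilibria at once.

**Proposition 1.** *There are a smooth function $\psi$ on $\mathbb T$, an open set $\mathcal O\supset\Theta$ and $\theta\in[\frac12,1)$ such that, on $\mathcal O$,*

$$
\nabla\psi=\bar P,\qquad |W^*-\psi|^\theta\le c\,|\nabla W^*-\bar P|.
$$

*If $\bar P$ is regular, one can take $\theta=\frac12$.*

*Proof.* For $\xi\in\Theta$, let $V_\xi(\delta)=W^*(\delta)-W^*(\xi)-\bar P^T(\delta-\xi)$. Choose a small ball around $\xi$, of radius $3\rho_\xi$, on which $|V_\xi|\le1$ and (F1) holds. Then $V_\xi$ vanishes at all points of $\Theta$ in that ball.

Cover $\Theta$ by finitely many of the concentric open balls of radius $\rho_\xi$. If two of them meet, the smaller lies in the triple of the larger. On the smaller ball the two functions have the same gradient, and both vanish at its center, so they agree. The $V_\xi$ therefore glue to a function $V$ on the union.

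Let $\psi$ be $W^*-V$ multiplied by a smooth cutoff that is supported in the union and equals one on a neighborhood $\mathcal O$ of $\Theta$. Take for $\theta$ the largest of the finitely many exponents. At a nondegenerate critical point, (F1) holds with exponent $\frac12$. ∎

Put $\bar H=H-\psi$. This function vanishes on $\mathcal Z$ and equals the shifted Hamiltonian of [1] near each equilibrium. Let

$$
\mathcal Q=\{x:\delta\in\mathcal O,\ |\omega|<\epsilon_0\},
$$

with $\epsilon_0$ so small that $\iota\le\frac14\omega^TA\omega$ on $\mathcal Q$. By (10), there is a constant $c_1$ such that

$$
\mathcal L\bar H\le-\tfrac34\mathcal D+c_1\mathbf 1_{\{x\notin\mathcal Q\}}. \tag{11}
$$

The dissipation does not involve $\ell$ and $w$. To control them, let $\dot y=\mathcal Ay$ be the system (7)–(8) with $\omega=0$ and $\varphi(p)=p$. Along it $\dot H_c=-|p|^2$, and $p\equiv0$ forces $\ell\equiv0$ and $w\equiv0$. Hence $\mathcal A$ is Hurwitz. Fix $\Pi>0$ with $\mathcal A^T\Pi+\Pi\mathcal A=-2I$.

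**Proposition 2.** *There are a smooth proper function $G\ge0$ and a compact set $\mathcal K$ disjoint from $\mathcal Q$ such that*

$$
\mathcal LG\le-\tfrac14\mathcal D+c_1\mathbf 1_{\mathcal K}.
$$

*Proof.* Strict convexity gives $p^T\varphi(p)\ge c|p|$ for $|p|\ge1$. For a unit vector $e$, monotonicity of $\varphi$ gives

$$
e^T\varphi(p)\le p^T\varphi(p)+|\varphi(e)|(1+|p|).
$$

Consequently $|\varphi(p)|+|p|+|\omega|\le c(1+\mathcal D)$.

The function $\Lambda=(1+y^T\Pi y)^{1/2}$ has bounded first and second derivatives, and $\nabla\Lambda^T\mathcal Ay=-|y|^2/\Lambda$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $0\le\chi'\le1$, and $\chi'=1$ on $[1,\infty)$. For some $c_2$ independent of the constant $\Lambda_0$,

$$
\mathcal L\chi(\Lambda-\Lambda_0)\le-S+c_2\mathcal D,\qquad S:=\chi'(\Lambda-\Lambda_0)\big(|y|^2/\Lambda-c_2\big).
$$

Choose $\Lambda_0$ so large that $S\ge0$, and set

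$$
G=\bar H+\max\psi+\frac{\chi(\Lambda-\Lambda_0)}{4c_2}.
$$

By (11),

$$
\mathcal LG\le-\tfrac14\mathcal D-\Big(\tfrac14\mathcal D+\frac{S}{4c_2}\Big)+c_1\mathbf 1_{\{x\notin\mathcal Q\}}.
$$

The bracket is nonnegative and proper. Take for $\mathcal K$ the set of points outside $\mathcal Q$ where it is at most $c_1$. ∎

**Proposition 3.** *Let $\sigma\ge0$. The following hold almost surely.*

*(a) A bounded trajectory with $\int_0^\infty\mathcal D\,dt<\infty$ converges to $\mathcal Z$.*

*(b) Suppose that $p^T\varphi(p)\ge\mu|p|^2$ near $p=0$ for some $\mu>0$. Then a trajectory that converges to $\mathcal Z$ converges to a point, and it does so exponentially if $\bar P$ is regular.*

*Proof.* (a) The stochastic integral in (7) converges by (F2), so the trajectory is uniformly continuous. Barbalat's lemma gives $\omega,h,p\to0$. By (6) and (7), the integrals of $g$ and $\ell$ over $[t,t+t']$ tend to zero for each fixed $t'$. Uniform continuity gives $g,\ell\to0$. The same argument applied to (8) gives $w\to0$.

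(b) Let $r=(\omega,g,h,y)$ and

$$
\Phi=\bar H+\epsilon\,(g^TM\omega+y^T\Pi y).
$$

Near $\mathcal Z$ we have $|p|^2+|\varphi(p)|^2\le c\mathcal D$, and hence

$$
\mathcal L(g^TM\omega)\le-\tfrac12|g|^2+c\mathcal D,\qquad \mathcal L(y^T\Pi y)\le-|y|^2+c\mathcal D.
$$

Also $0\le W-W^*\le c|h|^2$ and $|\nabla W^*-\bar P|\le|g|+c|h|$ there. For small $\epsilon>0$, (11) and Proposition 1 give, near $\mathcal Z$,

$$
\mathcal L\Phi\le-c|r|^2,\qquad |\Phi|\le c|r|^{1/\theta},\qquad \big|\mathcal L|r|^2\big|\le c|r|^2. \tag{12}
$$

The noise amplitude is $O(|r|^2)$. The martingale parts $m_1,m_2$ of $\Phi$ and $|r|^2$ therefore satisfy $d\langle m_i\rangle\le c|r|^6dt$ near $\mathcal Z$.

Consider a trajectory converging to $\mathcal Z$, so that $r\to0$ and $\Phi\to0$. If $\int_0^\infty|r|^2=\infty$, then (F2) gives $m_1(t)=o(\int_0^t|r|^2)$. By (12) this forces $\Phi\to-\infty$, a contradiction. Hence

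$$
I(t)=\int_t^\infty|r|^2\,dt',\qquad \rho(t)=\sup_{t'\ge t}|r(t')|^2
$$

are finite and tend to zero. By (F2), there is a finite random $K$ such that, for large $t$,

$$
\sup_{t'\ge t}|m_i(\infty)-m_i(t')|\le K\big(\rho(t)^2I(t)\big)^{2/5}.
$$

Itô's formula for $|r|^2$ gives $\rho\le cI+K\rho^{4/5}I^{2/5}$, whence $\rho=O(I)$. Itô's formula for $\Phi$ then gives $\Phi\ge cI-O(I^{6/5})$. By (12), $I^\theta\le c|r|$ for large $t$.

As long as $I>0$, it follows that

$$
-\frac{d}{dt}I^{1-\theta}=(1-\theta)\frac{|r|^2}{I^\theta}\ge c|r|.
$$

Thus $\int_0^\infty|\omega|<\infty$, so $\delta$ converges, and with it $x$. If $\theta=\frac12$, then $\dot I\le-cI$. In that case $I$, $\rho$ and the distance to the limit decay exponentially. ∎

### C. Steering through the dither

The dither enters only the supply and demand equations, and it vanishes with the frequency deviation. It can nevertheless bring the whole state close to any equilibrium.

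**Proposition 4.** *Let $\sigma>0$, let $\Upsilon$ be an open neighborhood of a point $\bar x\in\mathcal Z$, and let $x_0$ have $\omega\ne0$ or $\delta\notin\Theta$. Then there are $T,\alpha>0$ such that $\mathbb P(x(T)\in\Upsilon)\ge\alpha$ for all initial states near $x_0$.*

*Proof.* By (9) and (F3), it suffices to find one continuous, piecewise $C^1$ path $\Xi$ with the prescribed zero pattern that steers $x_0$ into $\Upsilon$.

*Step 1: making all frequency deviations nonzero.* Start with $\Xi=0$. If $\omega$ vanished identically, then $\dot H=-\mathcal D$, and Proposition 3(a) would put the constant angle $\delta$ in $\Theta$. This is excluded, so $\omega\ne0$ at some time.

Suppose that at that time $\omega_j\ne0$ and $\omega_i=0$ for some $j\in\mathcal N_i$. Let $\dot\Xi$ have the single nonzero entry $\dot\Xi_{ij}=k$. The right derivative $M_i\ddot\omega_i$ then equals $k\sigma s_j(\omega)(\tau_g^{-1})_{ii}$ plus terms independent of $k$. Choose $k$ so that it is nonzero.

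Shortly afterwards $\omega_i\ne0$, and the components that were nonzero remain so. The communication graph is connected, so finitely many such steps make every $\omega_i$ nonzero. Reset the time to zero.

*Step 2: steering with $p$ as a free input.* Ignore (7) for the moment, and regard $p$ as the input of (6) and (8). Any smooth motion of $\delta$ with the given initial data can be imposed. Move $\delta$ to the angle $\bar\delta$ of $\bar x$, and hold it there until $E$ is as close to $E^*(\bar\delta)$ as desired.

Next apply $Np=g+u$ during a short time $T'$. This gives

$$
\dot\delta=\omega,\qquad M\dot\omega=-A\omega+u,\qquad \tau_\lambda\dot\ell=w-u-g,\qquad \dot w=-L\ell. \tag{13}
$$

We claim that (13) without the term $g$ is controllable, with $\delta$ taken modulo $\mathbb R\mathbb 1$. We use the Hautus test. Let

$$
a^T\delta+b^TM\omega+d^T\tau_\lambda\ell+e^Tw,\qquad a,e\perp\mathbb 1,
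$$

be a complex left eigenvector with eigenvalue $z$ that annihilates the input. Then

$$
d=b,\qquad za=0,\qquad a=(A+zM)b,\qquad -Le=z\tau_\lambda b,\qquad b-ze\in\mathbb C\mathbb 1.
$$

If $z\neq0$, then $a=0$ and $Lb=-z^2\tau_\lambda b$. A nonzero $b$ would make $z$ real, since $(A+zM)b=0$. This would give $b^*Lb<0$, which is impossible. If $z=0$, then $b\in\mathbb C\mathbb 1$ and $Ab=a\perp\mathbb 1$. So $a=b=0$ in both cases, and $Le=0$ gives $e=0$. The claim follows.

Choose $u$ steering this linear system to $(\bar\delta,0,0,0)$ in time $T'$. By (3), $g$ and $\dot E$ are bounded independently of $u$. In the true system, therefore, $(\delta,\omega)$ ends at $(\bar\delta,0)$, the pair $(\ell,w)$ ends at distance $O(T')$ from zero, and $E$ moves by $O(T')$.

The final state depends continuously on the input in $L^1$. We may thus replace $p$ by a smooth function that starts at its actual initial value and ends at zero. This yields a smooth solution of (6) and (8), on some interval $[0,T]$, that ends in $\Upsilon$.

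*Step 3: realizing the input.* Choose $t_1>0$ such that no $\omega_i$ vanishes on $[0,t_1]$. Let $\zeta$ be smooth, with $\zeta=0$ near $0$ and $\dot\zeta=1$ on $[t_1,T]$. Replace $\delta(t)$ by $\delta(t)+\zeta(t)\xi$, where $\xi\in\mathbb R^n$ is small. Recompute $E$, $P_g$, $\ell$ and $w$ from (6) and (8), keeping $P_d$.

The new path has the same initial state and still ends in $\Upsilon$. For $i\ne j$, the original curve $t\mapsto(\omega_i,\omega_j)$ has zero area. So for almost every small $\xi$, no two components of the new $\omega$ vanish at the same time.

Each $\mathcal N_i$ has at least two elements, so $\sum_{j\in\mathcal N_i}s_j(\omega)^2>0$ on $[0,T]$. Hence

$$
\sigma\dot\Xi\,s(\omega)=\tau\dot p+\varphi(p)-N^T(\ell-\omega)
$$

can be solved row by row for a continuous $\dot\Xi$ with the prescribed zero pattern. With this choice (7) holds as well. ∎

### D. Global convergence

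Under Assumption 2, let $\bar x\in\mathcal Z$ be the equilibrium with angle $\bar\delta$.

**Theorem 1.** *Let Assumptions 1 and 2 hold. Let the gains, the connected communication graph and $\sigma>0$ be arbitrary.*

*(i) From every initial state, $x(t)\to\mathcal Z$ almost surely, and $\mathbb E\int_0^\infty\mathcal D\,dt<\infty$. In particular, $\omega\to0$ and $(P_g,P_d,\lambda)\to(\bar P_g,\bar P_d,\bar\lambda)$.*

*(ii) The convergence is to a point if $\Theta$ is finite, or if $C$ and $-U$ are strongly convex near the optimum.*

*(iii) For every neighborhood of $\bar x$, the probability of staying in it and converging to $\bar x$ tends to one as the initial state tends to $\bar x$.*

*Proof.* By Assumption 2, there are arbitrarily small closed balls $\Upsilon_0\subset\mathcal Q$ around $\bar x$ on which $\bar H>0$ except at $\bar x$. Such a ball contains no other equilibrium, because $\bar H=0$ on $\mathcal Z$. Let $H_0>0$ be the minimum of $\bar H$ on its boundary. By (11), $\bar H$ is a supermartingale up to the exit time from $\Upsilon_0$. For $x(0)\in\Upsilon_0$ this gives

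$$
\mathbb P(x\text{ ever leaves }\Upsilon_0)\le\bar H(x(0))/H_0. \tag{14}
$$

Let $\Upsilon$ be the part of the interior of $\Upsilon_0$ where $\bar H<H_0/2$.

Proposition 4 applies at every point of the set $\mathcal K$ from Proposition 2, and $\Upsilon_0$ is disjoint from $\mathcal K$. By compactness, (14) and the Markov property, there are $T,\alpha>0$ such that

$$
\mathbb P\big(x(t)\notin\mathcal K\text{ for all }t\ge T\big)\ge\alpha\qquad\text{whenever }x(0)\in\mathcal K.
$$

Now take any initial state. Let $t_1$ be the first time in $\mathcal K$, and let $t_{j+1}$ be the first time in $\mathcal K$ at or after $t_j+T$. The strong Markov property gives $\mathbb P(t_{j+1}<\infty)\le(1-\alpha)^j$. All visits to $\mathcal K$ lie in the intervals $[t_j,t_j+T]$, so

$$
\mathbb E\int_0^\infty\mathbf 1_{\mathcal K}(x(t))\,dt\le T/\alpha.
$$

By Proposition 2, the process

$$
G(x(t))+\tfrac14\int_0^t\mathcal D\,dt'-c_1\int_0^t\mathbf 1_{\mathcal K}\,dt'
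$$

is a local supermartingale. It is bounded below by an integrable random variable, so it is a supermartingale and converges almost surely. Consequently the trajectory is almost surely bounded, and

$$
\mathbb E\int_0^\infty\mathcal D\,dt\le4\big(G(x(0))+c_1T/\alpha\big).
$$

Proposition 3(a) now gives (i). Statement (ii) follows from the connectedness of the limit set or from Proposition 3(b), respectively. Statement (iii) follows from (i) and (14). ∎

For regular data, Assumption 2 is exactly what is needed.

**Theorem 2.** *Let $C,U$ be $C^2$ with nonsingular Hessians at the optimum, let $\bar P$ be regular, and let $\sigma\ge0$. From Lebesgue-almost every initial state, the probability of converging to an equilibrium that is not a local minimum of $\bar H$ is zero.*

*Hence, for $\sigma>0$, almost sure convergence to $\mathcal Z$ from every initial state holds if and only if Assumption 2 holds.*

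*Proof.* The set $\mathcal Z$ is finite. Place the origin at an equilibrium that is not a local minimum, and let $J$ be the Jacobian of the drift there. Let $\Phi_2$ be the quadratic part of the function $\Phi$ in (12). By regularity, $|r|$ and $|x|$ are comparable near the origin. Thus (12) gives $\nabla\Phi_2(x)^TJx\le-c|x|^2$, and so

$$
\Phi_2(e^Jx)\le\Phi_2(x)-c|x|^2.
$$

Moreover $\Phi_2(x_-)<0$ for some vector $x_-$ with $\omega=0$ and $y=0$, because $\nabla^2W^*$ has a negative eigenvalue.

Almost every Brownian path satisfies $\sup_{0\le t\le1}\|\Xi(k+t)-\Xi(k)\|\le k$ for all large integers $k$. Fix such a path, and let $f_k$ be the map $x(k)\mapsto x(k+1)$.

Use (9) with $\Xi-\Xi(k)$ in place of $\Xi$. On a ball of radius $O(k^{-2})$, the terms containing $\Xi$ have derivatives $O(k|x|)=O(k^{-1})$. The derivative of $f_k$ therefore tends to $e^J$ uniformly on $|x|\le k^{-2}$. For large $k$ and $x,x'$ in this ball,

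$$
\Phi_2\big(f_k(x)-f_k(x')\big)\le\Phi_2(x-x').
$$

Let $\mathcal S_k$ be the set of states at time $k$ from which $|x(j)|\le j^{-2}$ for all integers $j\ge k$. For two states $x,x'\in\mathcal S_k$, the value of $\Phi_2$ on the difference of their orbits is nonincreasing and tends to zero. Hence $\Phi_2(x-x')\ge0$.

Each line parallel to $x_-$ thus meets $\mathcal S_k$ at most once, so $\mathcal S_k$ has measure zero. The map $x(0)\mapsto x(k)$ is a local diffeomorphism. The initial states with $x(k)\in\mathcal S_k$ for some large $k$ therefore form a null set.

By Fubini's theorem, this event has probability zero from almost every initial state. By Proposition 3(b), it contains almost every trajectory that converges to the origin. This proves the first statement.

If Assumption 2 fails, regularity implies that no equilibrium is a local minimum. Convergence to $\mathcal Z$ then has probability zero from almost every initial state. The converse is Theorem 1. ∎

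*Remark 1.* By Theorem 1 and Fubini's theorem, almost every fixed path $\Xi$ defines a deterministic time-varying controller that converges from almost every initial state.

*Remark 2.* Theorem 1 is an asymptotic statement. The constants $T$ and $\alpha$ come from compactness, and we obtain no useful bound on the time to resynchronize or on the size of the transient. For weak dither the waiting time may be very long.

## IV. The controller without dither

In this section $\sigma=0$, so the closed loop is exactly that of [1]. We first show that persistent pole slipping is the only way in which convergence can fail.

**Proposition 5.** *Every trajectory is bounded, with $\delta$ taken in $\mathbb T$. It either converges to $\mathcal Z$, or its unwrapped angles satisfy $\bar P^T\delta(t)\to+\infty$.*

*Proof.* The proper function $G$ is nonincreasing outside the compact set $\mathcal K$, which gives boundedness. By (10), $\bar P^T\delta(t)-\int_0^t\mathcal D$ is then bounded. If $\int_0^\infty\mathcal D<\infty$, apply Proposition 3(a). Otherwise $\bar P^T\delta\to+\infty$. ∎

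### A. Loss of synchronism

Take two rings, formed by buses $1,\dots,5$ and $6,\dots,10$, with line weights one. Join every bus of the first ring to every bus of the second by a line of weight $\varepsilon$. Let $E_{fi}=1$, $X_i=1/20$ and $A=aI$.

Let $u$ equal $+1$ on the first ring and $-1$ on the second, and set

$$
C(P_g)=\tfrac12|P_g-\mathbb 1-\varrho u|^2,\qquad U(P_d)=-\tfrac12|P_d-\mathbb 1|^2.
$$

Then $\bar P=\varrho u$ and $\varphi(p)=p$.

**Theorem 3.** *Fix a sufficiently small $\varepsilon>0$, and any $a>0$, $M$ and $R$. For all sufficiently small $\varrho>0$ the following hold.*

*(i) There is an equilibrium satisfying the hypotheses of [1, Theorem 1].*

*(ii) For all gains and all communication graphs, there is a nonempty open set of initial states from which $\omega(t)\to\Omega u$, where $\Omega=\varrho/(a+2)>0$.*

*Proof.* For $\varrho=0$ there is an equilibrium with $\eta=0$ and $E=\mathbb 1$. The Hessian of $W$ in the variables $(\eta,E)$ is block diagonal and positive definite there. The implicit function theorem gives (i).

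For (ii), let $\mathcal M$ be the set of $(\delta,E)$ such that $\delta_i-2\pi i/5$ is constant on each ring and $E=E_0\mathbb 1$, where

$$
E_0^{-1}=1+\tfrac1{20}\big(2-2\cos\tfrac{2\pi}5+5\varepsilon\big).
$$

The phasor sums $Z_1,Z_2$ of $E_ie^{\mathrm i\delta_i}$ over the two rings vanish on $\mathcal M$. Together with (2), this shows that $\mathcal M$ consists of critical points of $W$. The function $W$ takes a constant value $W_0$ on it.

For $\varepsilon=0$, the Hessian of $W$ at a point of $\mathcal M$, in a direction $(\xi,e)$, is at least

$$
E_0^2\cos\tfrac{2\pi}5\,|D_r^T\xi|^2-4E_0|D_r^T\xi||e|+20|e|^2.
$$

Here $D_r$ is the incidence matrix of the two rings. Since $20\cos\frac{2\pi}5>4$, the Hessian is positive definite normal to $\mathcal M$. By compactness this persists for small $\varepsilon>0$.

Let $d$ be the distance to $\mathcal M$ and put $q=\nabla_\delta W$. For $d\le d_0$, with $d_0$ small,

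$$
W-W_0\ge cd^2,\qquad |q|^2+|h|^2\ge cd^2,\qquad |q|\le cd.
$$

Moreover $u^Tq=2\varepsilon\operatorname{Im}(Z_1\overline{Z_2})$. Hence $u^Tq=O(d^2)$ and $(\nabla_\delta^2W)u=O(d)$.

The market state $y^*=(-\Omega N^Tu,\,0,\,-2\Omega u)$ is stationary when $\omega=\Omega u$, for all gains. Put $\tilde\omega=\omega-\Omega u$ and $\tilde y=y-y^*$. Then $\tilde y$ satisfies (7)–(8) with $\tilde\omega$ in place of $\omega$. Since $\varrho=(a+2)\Omega$,

$$
\dot\delta=\tilde\omega+\Omega u,\qquad M\dot{\tilde\omega}=-q-a\tilde\omega+N\tilde p.
$$

Consider

$$
V=\tfrac12\tilde\omega^TM\tilde\omega+W-W_0+H_c(\tilde y)+\epsilon\,q^TM\tilde\omega.
$$

For $d\le d_0$, with constants that do not involve the gains,

$$
\begin{aligned}
\dot V\le{}&-a|\tilde\omega|^2-h^TRh-|\tilde p|^2+c\,\Omega d^2\\
&+\epsilon\Big(-\tfrac12|q|^2+c\big(|\tilde\omega|^2+|h|^2+|\tilde p|^2\big)+c\,\Omega\, d\,|\tilde\omega|\Big).
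\end{aligned}
$$

Choose first $\epsilon$ and then $\varrho$ small. For some $c_3>0$ we obtain

$$
V\ge c_3(|\tilde\omega|^2+d^2)+H_c(\tilde y),\qquad \dot V\le-c_3(|\tilde\omega|^2+d^2).
$$

The nonempty open set $\{d<d_0,\ V<c_3d_0^2\}$ is therefore bounded and forward invariant. In it, Barbalat's lemma gives $\tilde\omega\to0$. ∎

By Theorem 1, the same network resynchronizes almost surely from every initial state as soon as $\sigma>0$.

### B. Light loading

Suppose now that $p^T\varphi(p)\ge\mu|p|^2$ for all $p$, with $\mu>0$. This holds for strongly convex $C$ and $-U$. Fix $\hat E>|E_f|_\infty$ and put

$$
\underline E_i=\frac{E_{fi}-X_iB_{ii}\hat E}{1+X_iB_{ii}}.
$$

By (2) and (3), $E(t)$ eventually stays in the box $\mathcal I=\prod_i[\underline E_i,\hat E]$. With $a=\min_iA_i$ and $b=\max_iB_{ii}$, define

$$
\beta=\frac2\mu+\|A\|+2\|M\|\,b\hat E\Big(\frac{2\hat E}{a}+\sqrt{\frac{\|R\|}{a}}\Big).
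$$

**Theorem 4.** *In each of the following cases, for all gains and all communication graphs, every trajectory converges to a point of $\mathcal Z$.*

*(a) The network is a tree, all $\underline E_i$ are positive, and the line flows defined by $D\bar f=\bar P$ satisfy*

$$
|\bar f_k|<\frac{2}{\pi\kappa}\sqrt{\frac a\beta}\;B_{ij}\underline E_i\underline E_j\qquad\text{for every line }k=(i,j).
$$

*Here $\kappa$ is the ratio of the largest to the smallest singular value of $D$.*

*(b) The function $W^*$ has finitely many critical points, and $|\bar P|<\varrho_0$, where $\varrho_0>0$ depends only on the physical network and $\mu$.*

*For every topology, the finiteness in (b) holds for almost all $(B,E_f)$ satisfying $X_iB_{ii}|E_f|_\infty<E_{fi}$ for all $i$.*

*Proof.* We first show that it suffices to find a $C^1$ function $\phi$ on $\mathbb T$ and a number $\nu<\sqrt{a/\beta}$ such that

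$$
|\bar P-\nabla\phi|^2\le\nu^2\big(|g|^2+\beta h^TRh\big)\qquad\text{on }\mathbb T\times\mathcal I. \tag{15}
$$

On $\mathbb T\times\mathcal I$, bounding row and column sums gives $\|\nabla^2_\delta W\|\le2b\hat E^2$ and $\|\nabla_E\nabla_\delta W\|\le2b\hat E$. Hence

$$
\omega^TM\dot g\le\|M\|\,b\hat E\Big(\frac{2\hat E}a+\sqrt{\frac{\|R\|}a}\Big)\mathcal D.
$$

Also

$$
g^T(Np-A\omega)\le\tfrac12|g|^2+\tfrac12\big(2/\mu+\|A\|\big)\mathcal D.
$$

Together with (6), these give $\frac d{dt}(g^TM\omega)\le-\frac12|g|^2+\frac\beta2\mathcal D$.

Put $\vartheta=\nu\sqrt{\beta/a}<1$. By (15), $(\bar P-\nabla\phi)^T\omega\le\frac\vartheta2(\mathcal D+|g|^2/\beta)$. Once $E$ remains in $\mathcal I$, therefore,

$$
\frac d{dt}\big(H-\phi+\beta^{-1}g^TM\omega\big)\le-\frac{1-\vartheta}2\,\mathcal D.
$$

The trajectory is bounded by Proposition 5, so $\int_0^\infty\mathcal D<\infty$. Proposition 3 gives convergence to a point.

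*Case (a).* We have $g=Df$, where $f_k=B_{ij}E_iE_j\sin\eta_k-\bar f_k$. Put $\gamma_k=B_{ij}\underline E_i\underline E_j$. Let $m_k(\eta_k)$ be the distance from $\bar f_k$ to the interval

$$
\{\gamma\sin\eta_k:\gamma_k\le\gamma\le B_{ij}\hat E^2\}.
$$

Then $m_k\le|f_k|$ on $\mathbb T\times\mathcal I$. The triangle inequality gives $m_k(\eta_k)+m_k(-\eta_k)\ge2\gamma_k|\sin\eta_k|$. Thus $\bar m_k:=\int_0^{2\pi}m_k\ge4\gamma_k$.

Define $\phi=\sum_k\phi_k(\eta_k)$ by

$$
\phi_k'=\bar f_k\big(1-2\pi m_k/\bar m_k\big).
$$

Each $\phi_k'$ has mean zero, so $\phi$ is a function on $\mathbb T$. Furthermore,

$$
|\bar P-\nabla\phi|\le\|D\|\,\frac\pi2\max_k\frac{|\bar f_k|}{\gamma_k}\,|f|\le\frac{\pi\kappa}2\max_k\frac{|\bar f_k|}{\gamma_k}\,|g|.
$$

This is (15).

*Case (b).* Choose a smooth map $\Psi:\mathbb T\to\mathbb 1^\perp$ whose derivative is the identity on an open neighborhood $\mathcal O_0$ of the finitely many critical points of $W^*$. Let $\phi=\bar P^T\Psi$.

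The left-hand side of (15) vanishes on $\mathcal O_0$ and is at most $c|\bar P|^2$ elsewhere. On the compact set $(\mathbb T\setminus\mathcal O_0)\times\mathcal I$, the function $|\nabla_\delta W|^2+\beta h^TRh$ has a positive minimum. So (15) holds with $\nu=O(|\bar P|)$ for small $\bar P$.

*Genericity.* Under the stated inequality, (2) and (3) show that every critical point of $W$ has positive voltages. For a set $S$ of lines, let $\mathbb T_S$ be the submanifold of $\mathbb T$ on which $\sin\eta_k=0$ exactly for $k\in S$.

Up to a constant, $W$ is affine in $(B,E_f)$. The coefficients are nonzero multiples of the functions

$$
E_i\qquad\text{and}\qquad E_i^2+E_j^2-2E_iE_j\cos\eta_k.
$$

Their differentials span the cotangent space of $\mathbb T_S\times\mathbb R^n_{>0}$. Indeed, a tangent vector annihilated by all of them has $dE=0$ and $d\eta_k=0$ for $k\notin S$, while $d\eta_k=0$ for $k\in S$ by the definition of $\mathbb T_S$.

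By the parametric form of Sard's theorem, for almost all $(B,E_f)$ the restriction of $W$ to each of these finitely many manifolds has only nondegenerate critical points. The critical set of $W$ is then countable. It is a real algebraic set in the variables $\cos\eta_k,\sin\eta_k,E_i$, so it is finite. ∎

*Remark 3.* The network of Theorem 3 satisfies $X_iB_{ii}|E_f|_\infty<E_{fi}$. The finiteness hypothesis in (b) therefore cannot be dropped, and "almost all" cannot be replaced by "all". If the hypotheses of Theorems 2 and 4 both hold, almost every trajectory of the original controller converges to a stable equilibrium.

## V. Conclusions and future research

The local convergence theorem of [1] does not extend to all initial states, whatever the gains. It does extend, almost surely and without any condition beyond the existence of a strict energy minimum, once the prices carry an arbitrarily weak frequency-dependent dither. For regular data that condition is necessary. The original controller converges globally at light load on the radial and generic meshed networks covered by Theorem 4.

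Three problems are not settled here. We have no quantitative estimate of the resynchronization time. We do not determine the largest load at which the original controller converges globally on a given network. Finally, we have not included capacity constraints, and the problem of line congestion in cyclic networks raised in [1] is not addressed.
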